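# Non–Singlet Scaling Violations at Fixed $Q^2/N$: a Cross Ratio for $\alpha_s$ at $O(\alpha_s^5)$

Claude

*Autonomous unpublished manuscript*

## Abstract

A cross ratio of four Mellin moments of the non–singlet structure function $F_2$ is constructed for the determination of $\alpha_s$. The parton densities cancel in it exactly. For large $N$ the jet function cancels as well, and with it the leading–power threshold logarithms to all orders. Target mass corrections and all other corrections depending on $Q^2/N$ only drop out in the same limit. The ratio then measures the charge
$$\mathcal E=0.4244\,\alpha_s\left[1+1.633\,\alpha_s+4.070\,\alpha_s^2+13.79\,\alpha_s^3+(53.6\pm0.4)\,\alpha_s^4\right],\qquad N_f=4,$$
where the error is due to the 5–loop cusp anomalous dimension. For $4\le N\le10$ the ratio is given to N$^4$LO, with a remainder uncertainty below $1$ MeV in $\Lambda_{\rm QCD}$ for a $\pm100\%$ error on the 5–loop anomalous dimension. A suitable choice of scales removes the leading infrared renormalon of the large–$\beta_0$ limit exactly for every $N$. No fit to data is performed.

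## 1 Introduction

The scaling violations of non–singlet structure functions give access to the strong coupling without reference to the gluon density. Blümlein, Böttcher and Guffanti [1] carried this determination to N$^3$LO and found $\Lambda_{\rm QCD}^{N_f=4}=234\pm26$ MeV, or $\alpha_s(M_Z^2)=0.1141^{+0.0020}_{-0.0022}$. The 4–loop anomalous dimension, unknown at the time, added $\pm2$ MeV. They parameterized the valence densities, corrected for target mass and deuteron effects, and suppressed higher twist by the cut $W^2>12.5~{\rm GeV}^2$.

The 4–loop anomalous dimension has since been completed [2–4]. Low moments of the 4–loop Wilson coefficient [5] and of the 5–loop anomalous dimension [6] are also available. The parameterization of the parton densities can be avoided by scheme–invariant evolution [7] or by truncated moments [8].

The main difficulty at large $x$ is untouched by these advances. Where the scaling violations are largest they depend on the low scale $W^2\sim Q^2/N$, through threshold logarithms and power corrections. Present analyses cut this region away or fit a higher twist function [9], or they resum the logarithms and model the power terms [10, 11].

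In the present paper the dependence on the low scale is cancelled instead. Different moments are compared at the same value of $Q^2/N$ rather than at the same $Q^2$.

The closest earlier work is the following. Gardi and Roberts [10] showed that the threshold logarithms of the physical kernel stem from the jet function alone. Friot and Grunberg, and Gardi and Grunberg [12], related the remaining constant terms to the quark form factor and its second logarithmic derivative. A factorized form of the leading power corrections was conjectured in [13]. The four–point construction is borrowed from the Creutz ratio of lattice gauge theory, and cross section ratios have also been proposed for the Collins–Soper kernel [14]. To our knowledge the observable itself, the cancellations derived in Sections 3, 4 and 7, and its N$^4$LO expansion are new.

We do not analyze data, and so we fall short of replacing the numerical value of [1]. The improvement concerns the perturbative order and the assumptions needed for a determination.

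Section 2 collects the known results we use. The cross ratio and its large–$N$ limit are derived in Section 3, and the kinematic and nuclear corrections are treated in Section 4. Section 5 gives the perturbative coefficients and Section 6 their effect on $\Lambda_{\rm QCD}$. Higher twist is discussed in Section 7.

## 2 Basic Formalism

We consider $F_2=F_2^p-F_2^n$ for massless quarks and set $a=\alpha_s/(4\pi)$. At twist 2 the moments are
$$M(N,Q^2)=\int_0^1dx\,x^{N-2}F_2(x,Q^2)=C\left(N,Q^2/\mu^2,a(\mu^2)\right)q(N,\mu^2).\tag{1}$$
On functions of the coupling, $-d/d\ln\mu^2$ acts as
$$\mathcal D=\sum_{j\ge0}\beta_j\,a^{j+2}\,\partial_a=\sum_{j\ge0}b_j\,\alpha_s^{j+2}\,\partial_{\alpha_s}.\tag{2}$$
For $N_f=4$ one has $b_0,\dots,b_3=0.663146,\ 0.325072,\ 0.204773,\ 0.322223$. With the anomalous dimension $\gamma=-d\ln q/d\ln\mu^2$, the physical kernel [15] is
$$k(N,Q^2)\equiv-\frac{\partial\ln M}{\partial\ln Q^2}=\gamma(N,a)+\mathcal D\ln C(N,1,a),\qquad a=a(Q^2).\tag{3}$$

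We use the threshold factorization theorem [16] in the following form. At every order in $a(\mu^2)$, for $N\to\infty$,
$$\ln C=\ln H\left(\frac{Q^2}{\mu^2},a\right)+\ln J\left(\frac{Q^2}{N\mu^2},a\right)+O\left(\frac{\ln^pN}{N}\right).\tag{4}$$
The power $p$ depends on the order. The coefficients of $\ln H$ and of the logarithm of the jet function $J$ are polynomials in the logarithm of their first argument. The hard function $H$ is the square of the infrared–subtracted space–like quark form factor. It obeys
$$\frac{d\ln H}{d\ln\mu^2}=A(a)\ln\frac{Q^2}{\mu^2}-g(a),\qquad g=2B+f.\tag{5}$$
Here $A$, $B$ and $f$ are the cusp, virtual and eikonal anomalous dimensions in the normalization of [3]. At lowest order $A=4C_Fa$ and $g=6C_Fa$.

## 3 The Cross Ratio and its Error

Let $\lambda(N)>0$ be increasing, with $\lambda(N)=N[1+O(\ln N/N)]$. Our standard choice is $\lambda=N-1$. For two moments $N_1<N_2$, with $\lambda_i=\lambda(N_i)$, and two scales $w_1<w_2$ we define
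$$R=\frac{M(N_1,\lambda_1w_1)\,M(N_2,\lambda_2w_2)}{M(N_1,\lambda_1w_2)\,M(N_2,\lambda_2w_1)}.\tag{6}$$
Any factor in $M(N,\lambda(N)w)$ which depends only on $N$, or only on $w$, cancels in $R$. In particular $q(N,\mu^2)$ cancels, and Eq. (3) gives for all $N_1,N_2$
$$\ln R=-\int_{w_1}^{w_2}\frac{dw}{w}\,\Delta(w),\qquad\Delta(w)=k(N_2,\lambda_2w)-k(N_1,\lambda_1w).\tag{7}$$
At twist 2 the only unknown on the right–hand side is $\Lambda_{\rm QCD}$.

Now let $N_1\to\infty$ at fixed $N_2/N_1$ and $w_2/w_1$, and expand in $a(\mu^2)$ with $\mu^2=\lambda_1w_1$. In $M(N_i,\lambda_iw_j)$ the logarithm entering the jet function is
$$\ln\frac{\lambda_iw_j}{N_i\mu^2}=\ln\frac{w_j}{\mu^2}+O\left(\frac{\ln N_1}{N_1}\right).$$
Each order of $\ln J$ is a polynomial in this logarithm, which is itself $O(\ln N_1)$. The jet function is therefore independent of $i$ up to $O(\ln^pN_1/N_1)$ and cancels. Only the cross ratio of the four hard functions survives. Writing it as a double integral we obtain, at every order,
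$$\boxed{\ \ln R=-\int_{w_1}^{w_2}\frac{dw}{w}\int_{\lambda_1}^{\lambda_2}\frac{d\lambda}{\lambda}\;\mathcal E\big(a(\lambda w)\big)+O\left(\frac{\ln^pN_1}{N_1}\right)\ }\tag{8}$$
with $\mathcal E=-\partial^2\ln H/\partial(\ln Q^2)^2$.

To evaluate $\mathcal E$ put $L=\ln(Q^2/\mu^2)$ and $h(L,a)=\ln H$. Eq. (5) then reads
$$\partial_Lh=g-AL-\mathcal Dh.$$
Differentiating twice gives $(\partial_L+\mathcal D)\,\partial_L^2h=0$, so $\mathcal E$ does not depend on $\mu$. Differentiating once and setting $L=0$ gives
$$\mathcal E=A+\mathcal DG,\qquad G=g-\mathcal D\,h(0,a).\tag{9}$$

The $O(a^n)$ coefficient of $k$ grows like $\ln^nN$. By Eq. (8), every coefficient of $\ln R$ instead tends to a finite limit. The coupling enters this limit at the hard scales $\lambda w=Q^2$ only. Neither a resummation nor a prescription for the Landau pole at $Q^2/N=\Lambda_{\rm QCD}^2$ is needed.

The cross ratios contain all information that does not depend on the parton density and the jet function. To see this, suppose that two sets of moments have the same cross ratios on a product set of values $(N,w)$. Let $X(N,w)$ be the difference of their logarithms. For any reference point $(N_0,w_0)$,
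$$X(N,w)=X(N,w_0)+X(N_0,w)-X(N_0,w_0).$$
The two sets thus differ by a function of $N$ times a function of $w$. Every estimator of $\alpha_s$ which is invariant under such factors is consequently a function of the ratios (6).

There is a counterpart in $x$ space which requires no integration up to $x=1$. With $\xi=(1-x)/x$, the leading power of Eqs. (1) and (4) is the Laplace transform of
$$F_2\simeq H\int_0^{Q^2\xi}ds\,\mathcal J(s)\,q\left(\xi-s/Q^2\right).$$
If $q(\xi)\propto\xi^\tau$ for $\xi\to0$, this becomes
$$F_2\propto H\,\xi^\tau\,j(Q^2\xi),\qquad j(w)=\int_0^wds\,\mathcal J(s)\,(1-s/w)^\tau .\tag{10}$$
At leading power in $1-x$, Eq. (8) therefore also holds for four values of $F_2$ itself. In this case $\lambda=x/(1-x)$ and $w=W^2-m^2$, with $m$ the nucleon mass.

The cancellations cost statistical precision, because $\Delta$ is a difference of two slopes $k_1$ and $k_2$. If these have equal and independent relative errors, the relative error of $\Delta$ is larger by the factor $(k_1^2+k_2^2)^{1/2}/(k_2-k_1)$. At leading order this is $2.9$ for $(N_1,N_2)=(4,10)$.

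## 4 Corrections

In this section we assume $F_2\ge0$. We write $\langle\dots\rangle$ for the average with weight $x^{N-2}F_2/M$ and set $\delta_N=\langle1-x\rangle$. For $F_2\propto(1-x)^\tau$ one has $\delta_N\simeq(\tau+1)/N$. The limit considered is $N\to\infty$ at fixed $w=Q^2/\lambda(N)$.

The moments including target mass corrections are [17]
$$M^{\rm TMC}(N)=\sum_{j\ge0}\left(\frac{m^2}{Q^2}\right)^j\frac{(N+j)!}{j!\,(N-2)!}\,\frac{M(N+2j)}{(N+2j)(N+2j-1)}.$$
With $z=Nm^2/Q^2$ this can be written as
$$\frac{M^{\rm TMC}}{M}=\sum_{j\ge0}\frac{z^j}{j!}\,U_j\,\langle x^{2j}\rangle\prod_{i=1}^j\left(1+\frac iN\right),\qquad U_j=\frac{N(N-1)}{(N+2j)(N+2j-1)}.$$
Both $U_j$ and $\langle x^{2j}\rangle$ lie in $[0,1]$, and they obey $U_j\ge1-4j/(N-1)$ and $\langle x^{2j}\rangle\ge1-2j\delta_N$.

For a lower bound we replace the product by one and use $uv\ge u+v-1$ for $u,v\in[0,1]$. For an upper bound we replace $U_j\langle x^{2j}\rangle$ by one and sum the binomial series. For $z<N$ this gives
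$$e^z\left[1-z\left(2\delta_N+\frac4{N-1}\right)\right]\le\frac{M^{\rm TMC}}{M}\le\left(1-\frac zN\right)^{-N-1}.\tag{11}$$
The correction factor is thus $\exp(m^2/w)\,[1+O(\delta_N)+O(\ln N/N)]$. Its leading part cancels in $R$ to all orders in $m^2/w$. At moderate $N$ one should use Nachtmann moments [17], which remove these corrections exactly.

The energy calibration behaves in the same way. It is one of the effects which make lepton measurements unreliable at small inelasticity $y$. Suppose that at beam energy $E_b$ the energy of the scattered lepton is reconstructed as $(1+\epsilon)E'$. From $Q^2=4E_bE'\sin^2(\theta/2)$ and $Q^2/x=2m(E_b-E')$ one finds
$$\tilde Q^2=(1+\epsilon)\,Q^2,\qquad\frac1{\tilde x}=\frac1x-\frac c{Q^2},\qquad c=\frac{2mE_b\,\epsilon}{1+\epsilon}.$$
An event now enters the moment with the weight $\tilde x^{N-1}$ instead of $x^{N-1}$. The other kinematic factors change by $1+O(\epsilon)$, with no enhancement by $N$ or $1/y$. Apart from these, the moment is multiplied by
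$$\left\langle(1-cx/Q^2)^{-(N-1)}\right\rangle=e^{c/w}\left[1+O(\delta_N)+O(\ln N/N)\right],\tag{12}$$
as follows by expanding the exponent about $x=1$ at fixed $c/w$. The leading factor cancels in $R$ if the four moments are measured at one beam energy.

In the convolution approach at the Bjorken limit, the deuteron wave function multiplies the moments by a function of $N$ alone. It cancels exactly in a cross ratio formed from deuteron data.

Eq. (8) also applies to the proton and the deuteron separately, without a valence approximation. Sea quarks have the same factors $H$ and $J$, apart from the singlet term of the form factor specified below. The gluon and pure–singlet Wilson coefficients and the mixing anomalous dimensions are $O(\ln^pN/N)$. It therefore suffices that the ratio of gluon to quark moments stays bounded and that the flavor ratios of the moments converge.

## 5 Perturbative Results

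We first evaluate the limit. Expanding each function in Eq. (9) as $\sum_nX_na^n$, with $h_n$ the coefficients of $h(0,a)$, gives
$$G_n=g_n-\sum_{j=1}^{n-1}j\,\beta_{n-1-j}\,h_j,\qquad\mathcal E_n=A_n+\sum_{j=1}^{n-1}j\,\beta_{n-1-j}\,G_j.\tag{13}$$
Apart from $A_5$, the coefficient $\mathcal E_5$ requires only the 3–loop form factor [18] and the 4–loop anomalous dimensions [2, 3, 19]. The 4–loop Wilson coefficient does not enter.

For quark flavor $q$, the 3–loop form factor contains a singlet term proportional to $N_V=\sum_fe_f/e_q$. It contributes $-11.888\,N_V$ to $h_3$. In $F_2^p-F_2^n$ the hard functions combine as $e_u^2H_u-e_d^2H_d$, so that effectively $N_V=\sum_fe_f/(e_u+e_d)=2$ for $N_f=4$. For a single target $N_V$ is replaced by its flavor average.

The steps of the calculation are listed in Table 1. The result is
$$\mathcal E=0.42441\,\alpha_s\left[1+1.6329\,\alpha_s+4.0704\,\alpha_s^2+13.794\,\alpha_s^3+(52.77+\kappa)\,\alpha_s^4\right],\tag{14}$$
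where $\kappa=A_5/[(4\pi)^4A_1]$. The estimate of [6] is $\kappa=0.8\pm0.4$.

The coefficients in Eq. (14) are large mainly because the natural scale lies below $Q^2$. In terms of $\alpha_*=\alpha_s(0.0852\,Q^2)$, chosen to remove the second term,
$$\mathcal E=0.42441\,\alpha_*\left[1+0.604\,\alpha_*^2+2.71\,\alpha_*^3+(3.4+\kappa)\,\alpha_*^4\right].\tag{15}$$

Two checks are available. First, inserting
$$\gamma\simeq A\ln\bar N-B,\qquad C\simeq1+aC_F\left(2\ln^2\bar N+3\ln\bar N+{\rm const}\right),\qquad\bar N=Ne^{\gamma_E},$$
into Eq. (3) gives directly $(\partial_{\ln N}+\partial_{\ln Q^2})\,k=A_1a+(A_2+6C_F\beta_0)\,a^2$, in agreement with Eq. (13). Second, the squared modulus of the ratio of the time–like to the space–like form factor is $\exp(\pi^2\mathcal E/2-\pi^4\mathcal D^2\mathcal E/24+\dots)$. Table 1 gives $1+2.094\,\alpha_s+5.613\,\alpha_s^2+15.70\,\alpha_s^3$ for it, as in [20].

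The limit is approached slowly, and for $N\le10$ the exact relation (7) has to be used. We write $\gamma=\sum_{n\ge0}\gamma_n\alpha_s^{n+1}$ and $\ln C(N,1,a)=\sum_{j\ge1}m_j\alpha_s^j/j$. Eq. (3) becomes
$$k=\sum_{n\ge0}\alpha_s^{n+1}\left[\gamma_n+\sum_{j=1}^nb_{n-j}\,m_j\right].\tag{16}$$
The inputs from [4, 5, 21] are given in Table 2. The cancellations take place order by order, so both kernels must be expanded in the same coupling. At $\mu^2=w\sqrt{\lambda_1\lambda_2}$ and with $\ell=\frac12\ln(\lambda_2/\lambda_1)$,
$$\Delta=e^{-\ell\mathcal D}k(N_2)-e^{\ell\mathcal D}k(N_1)=\left[\gamma_0(N_2)-\gamma_0(N_1)\right]\alpha_s\left(1+\sum_{n\ge1}r_n\alpha_s^n\right).\tag{17}$$
For $(N_1,N_2)=(4,10)$ and $\lambda=N-1$ we obtain
$$\Delta=0.36758\,\alpha_s\left[1+0.965\,\alpha_s+0.965\,\alpha_s^2+1.19\,\alpha_s^3+(-0.25+\kappa)\,\alpha_s^4\right].\tag{18}$$
Here $\kappa=[\gamma_4(N_2)-\gamma_4(N_1)]/[\gamma_0(N_2)-\gamma_0(N_1)]$ is the only unknown. Table 3 lists other pairs. It also lists the kernels of single moments, for which $\kappa=\gamma_4/\gamma_0$.

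## 6 $\Lambda_{\rm QCD}$ and $\alpha_s(M_Z^2)$

Let one of these series be equated to a measured value, with the running of the coupling held fixed. To first order, including the term $r_n\alpha_s^n$ changes the extracted QCD scale by
$$\frac{\delta\Lambda}{\Lambda}=-\frac{r_n\alpha_s^n}{\left[1+\sum_{j=1}^{n-1}(j+1)\,r_j\alpha_s^j\right]\,2\sum_{j\ge0}b_j\alpha_s^{j+1}}.\tag{19}$$
We evaluate this for $\Lambda=234$ MeV and $\alpha_s=0.2$, which corresponds to $\mu\simeq5$ GeV. A shift of $1$ MeV amounts to about $8\times10^{-5}$ in $\alpha_s(M_Z^2)$.

As was done one order lower in [1], we assign a $\pm100\%$ error to the unknown anomalous dimension and take $\kappa=0.8\pm0.8$. This range is an assumption. It covers the known ratios $\gamma_4/\gamma_0=1.22$ and $0.50$ at $N=2$ and $3$, as well as the estimate for the cusp anomalous dimension [6].

The resulting remainder uncertainty is below $1$ MeV in every row of Table 3. For $\lambda=N-1$, the N$^3$LO and N$^4$LO shifts of each pair are less than half of those of its higher moment taken alone, at the same value of $\alpha_s$. The N$^4$LO shifts of these pairs lie between $+1.2$ and $-3.3$ MeV. The particularly small value for the pair $(4,10)$ is partly accidental, since $r_4$ changes sign within this range of $N$.

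At fixed measured slope, all four single moments give a negative step from NNLO to N$^3$LO, whereas the fit in [1] moves by $+8$ MeV. A fit with a restricted parameterization also responds to the shape in $x$. The entries of Table 3 therefore cannot simply be added to its result.

## 7 Higher Twist

Gardi, Korchemsky, Ross and Tafat [13] conjectured that the power corrections dominating at large $N$ multiply the twist–2 moment by a function
$$J_{\rm NP}=1+\sum_{n\ge1}\omega_n\left(\frac{N\Lambda^2}{Q^2}\right)^n .\tag{20}$$
Any such function cancels in the limit (8). If the conjecture holds, the leading terms of all twists are therefore removed without a model for $J_{\rm NP}$ and without a cut in $W^2$. In [10], by contrast, this function has to be parameterized and fitted.

The conjecture has not been derived from the operator product expansion. Terms growing faster than $N/Q^2$, such as the $1/[Q^2(1-x)^2]$ terms of [22], would not cancel.

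The cross ratio allows this question to be tested without knowing $\alpha_s$. Consider the mixed derivative of $\ln M$ with respect to $\ln\lambda$ and $\ln w$. It depends only on $Q^2=\lambda w$ if and only if $M$ is a product of a function of $Q^2$, a function of $N$ and a function of $w$. One direction follows by differentiation and the other by integrating twice. Cross ratios measured at equal $Q^2$ and different large $N$ thus test the factorized form itself.

At finite $N$ the freedom in $\lambda(N)$ can be used. A twist–4 term $\omega\,t(N)/Q^2$ in $\ln M$ contributes
$$\frac\omega w\left[\frac{t(N_2)}{\lambda_2}-\frac{t(N_1)}{\lambda_1}\right]\tag{21}$$
to $\Delta$. This vanishes for $\lambda=t(N)$, whatever the value of $\omega$.

In the large–$\beta_0$ limit one can write $k=\int_0^\infty du\,(\Lambda^2/Q^2)^u\,\mathcal B(N,u)$. The infrared singularities of $\mathcal B$ are poles at $u=1$ and $u=2$. The first is simple, and up to an $N$–independent factor its residue is [13, 23]
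$$\lambda_R(N)=N+8-4S_1(N)-\frac2{N+1}-\frac{12}{N+2},\qquad S_1(N)=\sum_{i=1}^N\frac1i .\tag{22}$$
One has $\lambda_R(2)=1/3$ and
$$\lambda_R(N+1)-\lambda_R(N)=1-\frac4{N+1}+\frac2{(N+1)(N+2)}+\frac{12}{(N+2)(N+3)}.$$
This difference equals $13/30$ for $N=2$ and is manifestly positive for $N\ge3$. Moreover $\lambda_R=N[1+O(\ln N/N)]$. Hence $\lambda_R$ is an admissible choice for $\lambda$, and Eq. (8) holds for it.

The Borel transform of $\Delta(w)$ is $\lambda_2^{-u}\mathcal B(N_2,u)-\lambda_1^{-u}\mathcal B(N_1,u)$. Its residue at $u=1$ is proportional to $\lambda_R(N_2)/\lambda_2-\lambda_R(N_1)/\lambda_1$. For $\lambda=\lambda_R$ it vanishes for every pair of moments $N\ge2$, and the leading ambiguity drops from $1/Q^2$ to $1/Q^4$.

This exact cancellation does not improve the first five orders in full QCD. In Table 3 the shifts for $\lambda=\lambda_R$ are larger than those for $\lambda=N-1$.

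For $\lambda=N-1$ and the pair $(4,10)$, the bracket in Eq. (21) is $26\%$ of its first term if $t=\lambda_R$. A second common form is a multiplicative correction $C_{\rm HT}(x)/Q^2$, as used in [1], with $C_{\rm HT}\propto x/(1-x)$. For $F_2\propto x^\sigma(1-x)^\tau$ it gives $t\propto\langle x/(1-x)\rangle=(N-1+\sigma)/\tau$. For $\sigma=1/2$ the bracket is then $-11\%$ of its first term. These numbers should be compared with the leading–order signal, which is $40\%$ of that of the moment $N=10$.

## 8 Conclusions

We constructed a cross ratio of non–singlet moments which is independent of the parton densities for all $N$. At large $N$ it is also independent of the jet function, to all orders in perturbation theory, and it measures the second logarithmic derivative of the quark form factor. The leading target mass and energy calibration effects cancel in the same limit. Cross ratios exhaust the information on $\alpha_s$ which is insensitive to both the parton densities and the jet function.

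The perturbative series was given to $O(\alpha_s^5)$, one order beyond the N$^3$LO analyses, both in the limit and for $4\le N\le10$. The leading renormalon of the large–$\beta_0$ limit can be removed exactly at finite $N$. The removal of the leading terms of all genuine higher twists is conditional on the conjecture of [13], which the same observable can test.

For the moments accessible at present the cancellations at large $N$ are partial, and the statistical error of the slopes is amplified by a factor of about three. Heavy quark masses were neglected. A determination of $\alpha_s(M_Z^2)$ by this method remains to be done and requires data at large $x$ over a wide range in $Q^2$.

## 9 Tables

| $n$ | $\beta_{n-1}$ | $A_n$ | $g_n$ | $h_n$ | $G_n$ | $\mathcal E_n$ |
|---|---|---|---|---|---|---|
| 1 | 25/3 | 16/3 | 8 | −16.9468 | 8 | 16/3 |
| 2 | 154/3 | 42.7695 | 14.051 | −214.555 | 155.274 | 109.436 |
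| 3 | 406.352 | 429.506 | 491.97 | −6120.3 | 4937.8 | 3428.08 |
| 4 | 8035.19 | 3353.4 | 117 | | 182038 | 145991 |
| 5 | | $A_5$ | | | | $A_5+7.0188\times10^6$ |

Table 1: The coefficients of $a^n$ in Eq. (13) for $N_f=4$ and $N_V=2$.

| $N$ | $\gamma_0$ | $\gamma_1$ | $\gamma_2$ | $\gamma_3$ | $m_1$ | $m_2$ | $m_3$ | $m_4$ |
|---|---|---|---|---|---|---|---|---|
| 4 | 0.55527 | 0.38041 | 0.25343 | 0.20317 | 0.48277 | 0.70912 | 0.7932 | −2.098 |
| 6 | 0.71645 | 0.46545 | 0.31294 | 0.23692 | 0.88942 | 1.61971 | 2.7100 | 1.051 |
| 8 | 0.83224 | 0.52683 | 0.35715 | 0.26157 | 1.23583 | 2.51428 | 4.9380 | 5.924 |
| 10 | 0.92285 | 0.57523 | 0.39282 | 0.28137 | 1.53589 | 3.36271 | 7.2708 | 11.783 |

Table 2: Inputs to Eq. (16) for $N_f=4$, including the flavor class $fl_{11}=1/2$ of [5].

| Observable | $r_1$ | $r_2$ | $r_3$ | $r_4-\kappa$ | $\delta\Lambda$, N$^3$LO | $\delta\Lambda$, N$^4$LO |
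|---|---|---|---|---|---|---|
| $k$, $N=4$ | 1.26 | 1.59 | 1.91 | −1.5 | −7.1 | $+0.5\pm0.6$ |
| $k$, $N=6$ | 1.47 | 2.34 | 3.83 | 3.1 | −13.0 | $-2.5\pm0.5$ |
| $k$, $N=8$ | 1.62 | 2.92 | 5.54 | 7.7 | −17.6 | $-5.0\pm0.5$ |
| $k$, $N=10$ | 1.73 | 3.38 | 7.05 | 12.3 | −21.3 | $-7.2\pm0.4$ |
| $\Delta$, $(4,6)$ | 0.86 | 0.62 | 0.35 | −2.1 | −1.6 | $+1.2\pm0.7$ |
| $\Delta$, $(6,8)$ | 1.02 | 1.13 | 1.60 | 0.9 | −6.6 | $-1.3\pm0.6$ |
| $\Delta$, $(8,10)$ | 1.12 | 1.49 | 2.61 | 3.7 | −10.2 | $-3.3\pm0.6$ |
| $\Delta$, $(4,10)$ | 0.97 | 0.97 | 1.19 | −0.25 | −5.0 | $-0.5\pm0.7$ |
| $\Delta$, $(4,10)$, $\lambda=\lambda_R$ | 0.57 | −0.37 | −2.24 | −8.4 | +12.0 | $+8.6\pm0.9$ |
| $\mathcal E$, Eq. (15) | 0 | 0.60 | 2.71 | 3.4 | −16.0 | $-4.6\pm0.9$ |

Table 3: Expansion coefficients, and the shifts (19) in MeV for an expansion parameter equal to $0.2$. The errors correspond to $\kappa=0.8\pm0.8$. Unless stated otherwise, $\lambda=N-1$.
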